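\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\cm}{\mathcal M}
\newcommand{\cg}{\mathcal G}
\newcommand{\diag}{\operatorname{diag}}

\title[A sharp threshold for identifiability]{Identifiability of linear compartmental models on expanders and random graphs: a sharp threshold for the number of inputs and outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many inputs and outputs are needed to recover all parameters of a linear compartmental model? Counting dimensions shows that their total number must exceed the average out-degree $d$ of the graph. We prove that this bound is asymptotically sharp for expanders of large degree in which no two vertices share many neighbors, and hence for almost all graphs in a wide range of densities. For such a graph, any $(1+\varepsilon)d$ scattered inputs and outputs give generic local identifiability, however many compartments there are, provided that the leaks satisfy a disjoint-path condition. That condition is also necessary. If there are at least $\varepsilon d$ inputs and $\varepsilon d$ outputs, and no symmetry of the graph fixes them all, then the model is generically globally identifiable. The proof rests on degenerations that let each compartment use nearly all inputs and outputs, and on an argument that spreads uniqueness along the edges of the graph.
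\end{abstract}

\maketitle

\section{Introduction}

A linear compartmental model describes material that moves at unknown rates along the edges of a directed graph. Such models are standard in pharmacokinetics, physiology and ecology~\cite{Godfrey}. Material is injected at the \emph{inputs}, measured at the \emph{outputs}, and lost at the \emph{leaks}. We call inputs and outputs \emph{ports}. The model is \emph{identifiable} if noiseless measurements determine the rates, either up to finitely many choices (locally) or uniquely (globally).

Three basic questions are which models are identifiable, which are globally identifiable, and how few ports a given graph needs. All three are posed in the survey of Meshkat and Shiu~\cite[\S5]{survey}. Here we address them for typical sparse graphs. Our main theorem (Theorem~\ref{thm:main}) says: \emph{On an expander of large degree $d$, a model with at most $(1-\varepsilon)d$ inputs and outputs in total is unidentifiable. With at least $(1+\varepsilon)d$ scattered inputs and outputs, it is generically locally identifiable if and only if its leaks can be reached from the ports by disjoint paths. In that case it is generically globally identifiable if inputs and outputs each number at least $\varepsilon d$ and no nontrivial automorphism fixes every port.}

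The number of ports does not depend on the number $n$ of compartments. For instance, fix a large $d$. On almost every $d$-regular graph, all $dn$ rates are determined uniquely by access to about $d/2$ compartments. They are determined up to finitely many choices by one input and about $d$ outputs. The same holds for binomial random graphs, directed or bidirected (Corollary~\ref{cor:random}). Expansion, in the sense of Definition~\ref{def:exp}, can be certified from degrees, common neighbors and one matrix norm.

Earlier criteria that can be read from the graph concern special families. Cobelli, Lepschy and Romanin Jacur treated catenary and mammillary models~\cite{Cobelli}. Meshkat, Sullivant and Eisenberg treated inductively strongly connected graphs~\cite{MS,MSE}, and Baaijens and Draisma treated graphs with a nontrivial ear decomposition~\cite{BD}. Bortner, Gross, Meshkat, Shiu and Sullivant classified the identifiable tree models with one input and one output, and asked what happens with more ports and beyond trees~\cite{BGMSS}. Their paper is the starting point of this one. Ahmed \emph{et al.}\ then classified the identifiable directed cycles~\cite{cycles}. These families all have fewer than $2n$ edges. General graphs have been tabulated for $n\le4$ by Gogishvili~\cite{database}.

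Criteria for general graphs are known in neighboring settings, but on expanders they use almost every vertex. Van Waarde, Tesi and Camlibel identify a symmetric state matrix from a zero forcing set~\cite{vWTC}, which in a strong expander has $(1-o(1))n$ vertices~\cite{KKS}. Hendrickx, Gevers and Bazanella give disjoint-path conditions for networks of transfer functions in which every vertex is an input~\cite{HGB}.

We use the classical similarity method~\cite{GW}, linearized as a commutator equation as in~\cite{BD}. We solve this equation by partitioning the graph and degenerating the parameters. Partitions and limits play a similar role in the rigidity theory of frameworks~\cite{KLM}, where thresholds given by a dimension count are also known~\cite{PP}. Our step from local to global identifiability begins with Connelly's idea of comparing tangent spaces at two points of a generic fiber~\cite{Connelly}. Table~\ref{tab} lists the three supporting results.

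\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Ports} & \textbf{The state matrix is determined} & \textbf{Result}\\
\hline
$(1+\varepsilon)d$ outputs & locally, up to scaling & Theorem~\ref{thm:one}\\
$(1+\varepsilon)d$ inputs and outputs & locally, up to scaling & Theorem~\ref{thm:two}\\
the same, with $\varepsilon d$ of each & up to scaling and relabeling & Theorem~\ref{thm:global}\\
\hline
\end{tabular}
\smallskip
\caption{Supporting results, for expanders with scattered ports.}\label{tab}
\end{table}

Section~\ref{sec:back} gives background. Section~\ref{sec:one} treats outputs alone, and Section~\ref{sec:two} combines inputs with outputs. The main theorem and its corollaries are in Section~\ref{sec:main}, and Section~\ref{sec:disc} discusses what remains open.

\section{Background}\label{sec:back}

This section reduces identifiability to a matrix equation and collects the graph theory that we need. A \emph{graph} $G=(V,E_G)$ is directed, without loops or multiple edges, and $n=|V|$. We write $N^+(v)$ and $N^-(v)$ for the sets of out- and in-neighbors of $v$, and $N^\pm[v]=N^\pm(v)\cup\{v\}$. A \emph{neighbor} may be of either kind. For $S\subseteq V$, we write $G[S]$ for the induced subgraph and $\CC^S$ for the space of vectors supported on $S$. We abbreviate $sI-A$ to $s-A$.

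\subsection{Models and identifiability}

Let $\Theta_G$ be the space of complex $V\times V$ matrices $A$ with $A_{wv}=0$ unless $w\in N^+[v]$. A \emph{linear compartmental model} is a tuple $\cm=(G,In,Out,Leak)$ with $In,Out,Leak\subseteq V$. We always take $In$ and $Out$ nonempty, and put
\[
a=|In|,\qquad b=|Out|.
\]
The parameter space $\Theta_{G,Leak}$ consists of those $A\in\Theta_G$ whose columns outside $Leak$ sum to zero. The equations of the model are $\dot x=Ax+Bu$ and $y=Cx$, where $B$ has columns $e_i$ for $i\in In$ and $C$ has rows $e_o^T$ for $o\in Out$.

The \emph{coefficient map} sends $A$ to the coefficients of the input-output equations, that is, of $\det(s-A)$ and $\det(s-A)\,C(s-A)^{-1}B$. For strongly connected graphs, which are the only ones we need, this map governs identifiability~\cite{OPT}; see~\cite{PS} for other graphs. The model is \emph{generically locally identifiable} if the map is generically finite-to-one, and \emph{unidentifiable} otherwise. It is \emph{generically globally identifiable} if the map is generically one-to-one. Here ``generic'' means outside a proper algebraic subset, so our conclusions hold for almost all real rates.

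\subsection{Disjoint paths and specialization}

A set $S$ is \emph{linked to} $T$ if there are $|S|$ vertex-disjoint paths from $S$ to $T$, and \emph{linked from} $T$ if there are $|S|$ such paths from $T$ to $S$. Paths may have length zero.

\begin{lemma}[\cite{Woude}]\label{lem:rank}
For fixed $s$ and generic $A\in\Theta_G$, the submatrix of $(s-A)^{-1}$ with rows $T$ and columns $S$ has rank equal to the largest number of vertex-disjoint paths from $S$ to $T$.
\end{lemma}

Suppose we attach a new vertex with no incoming edges and with a vector $p$ of outgoing weights. On the old vertices, its column in the new resolvent is a nonzero multiple of $(s-A)^{-1}p$. So Lemma~\ref{lem:rank} also applies to such vectors when $p$ is generic with given support.

\begin{lemma}\label{lem:zeros}
Let $G$ be strongly connected, let $U$ be linked to a nonempty set $R$, and let $\mu$ be an eigenvalue of a generic $A\in\Theta_G$. If $x$ vanishes on $R$ and $(\mu-A)x\in\CC^U$, then $x=0$.
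\end{lemma}

\begin{proof}
Any single vertex is linked to $R$, so we may assume $U\ne\emptyset$. By Lemma~\ref{lem:rank} and Jacobi's identity, there is $R'\subseteq R$ such that deleting the rows $U$ and columns $R'$ of $s-A$ leaves a nonzero minor $q(s)$. Its degree is less than $n$. Since $G$ is strongly connected, $s-A$ is fully indecomposable, so $\det(s-A)$ is irreducible as a polynomial in $s$ and the entries of $A$ (Frobenius; see~\cite[Chapter 9]{BR}). Hence $q(\mu)\neq0$, which gives $x=0$.
\end{proof}

We often use the following \emph{specialization principle}. Consider a homogeneous linear system whose coefficients are rational functions of some parameters. Suppose it has only the zero solution at one parameter value, or in a limit taken after rescaling its equations and unknowns. Then some maximal minor is not identically zero, so the system has only the zero solution for generic parameters.

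\subsection{Rigidity}

For $U\subseteq V$, let $\Theta_G^U$ be the sum of $\Theta_G$ and the space of matrices supported on the rows $U$. Let $\cg$ be the group of invertible $g$ with $ge_i\in\CC e_i$ for $i\in In$ and $e_o^Tg\in\CC e_o^T$ for $o\in Out$. Its Lie algebra $\mathfrak g$ consists of the matrices whose columns $In$ and rows $Out$ vanish off the diagonal.

\begin{definition}
The triple $(G,In,Out)$ is \emph{$U$-rigid} if, for generic $A\in\Theta_G$, every $X\in\mathfrak g$ with $[A,X]=AX-XA\in\Theta_G^U$ is diagonal. It is \emph{rigid} if it is $\emptyset$-rigid.
\end{definition}

A $U$-rigid triple is rigid, and adding ports preserves $U$-rigidity. If $X$ is diagonal, then $[A,X]\in\Theta_G$. So to prove $U$-rigidity we may assume that $X$ has zero diagonal and show that $X=0$. Every statement has a \emph{transpose}, obtained by reversing the edges and exchanging inputs with outputs and rows with columns.

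The next proposition passes from rigidity to identifiability. Its condition on leaks extends results of~\cite{MSE,BM} on leaks placed at ports.

\begin{proposition}\label{prop:reduce}
Let $\cm$ be a model whose graph is strongly connected.
\begin{enumerate}
\item If $a+b\le|E_G|/n$, or if $Leak$ is not linked from $In\cup Out$, then $\cm$ is unidentifiable.
\item If $Leak$ is linked from $In\cup Out$ and $(G,In,Out)$ is rigid, then $\cm$ is generically locally identifiable.
\item Suppose that $Leak$ is linked from $In\cup Out$ and that, for generic $A\in\Theta_G$, every $g\in\cg$ with $g^{-1}Ag\in\Theta_G$ is diagonal. Then $\cm$ is generically globally identifiable.
\end{enumerate}
\end{proposition}

\begin{proof}
A generic $A\in\Theta_G$ is observable and controllable, by Lemma~\ref{lem:zeros} and its transpose. These properties, and the properties of $A$ in (2) and (3), are preserved by $A\mapsto D(A-\mu I)D^{-1}$ for diagonal $D$. Take a real $A$ with positive edge weights, and let $\mu$ and $D$ be given by its Perron eigenvalue and left eigenvector. The result lies in $\Theta_{G,\emptyset}\subseteq\Theta_{G,Leak}$. So each of these properties passes from generic points of $\Theta_G$ to generic points of $\Theta_{G,Leak}$.

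Let $A\in\Theta_{G,Leak}$ be generic. Minimal realizations of a transfer function are related by a unique similarity~\cite{Kalman}. So the fiber of the coefficient map through $A$ is isomorphic to
\[
\Phi=\{g\in GL_n:\ gB=B,\ Cg=C,\ g^{-1}Ag\in\Theta_{G,Leak}\}.
\]
This set contains $I$, and is cut out of a group of dimension $(n-a)(n-b)$ by at most $n^2-|E_G|$ equations. Its dimension is therefore positive if $a+b\le|E_G|/n$.

An invertible diagonal $g$, with $g^{-1}=I+\diag(x)$, lies in $\Phi$ if and only if
\begin{equation}\label{eq:leak}
x\text{ vanishes on }In\cup Out\quad\text{and}\quad x^TA\text{ is supported on }Leak.
\end{equation}
We claim that \eqref{eq:leak} forces $x=0$ exactly when $Leak$ is linked from $In\cup Out$. If $Leak=\emptyset$, then $x$ is constant, so it is zero. Otherwise, fix $\ell\in Leak$. For a generic matrix in $\Theta_G$, row $\ell$ of the inverse has no zero entry, and conjugating by the corresponding diagonal matrix moves the matrix into $\Theta_{G,\{\ell\}}$. So Lemma~\ref{lem:rank} with $s=0$ holds generically on $\Theta_{G,Leak}$. Now \eqref{eq:leak} forces $x=0$ exactly when the submatrix of $A^{-1}$ with rows $Leak$ and columns $In\cup Out$ has rank $|Leak|$. This proves the claim, and with it (1) and (3).

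In (2), rigidity shows that every tangent vector to $\Phi$ at $I$ has the form $\diag(x)$ with $x$ satisfying \eqref{eq:leak}. So $A$ is isolated in its fiber.
\end{proof}

\subsection{Expanders}

From now on $d$ is large and $\delta=(\log d)^{-2}$. Asymptotic notation refers to $d\to\infty$ and is uniform in $n$.

\begin{definition}\label{def:exp}
A graph $G$ is a \emph{$d$-expander} if the following hold.
\begin{enumerate}
\item[(E1)] $20d\le\delta n$, and all in-degrees and out-degrees are within $\delta d$ of $d$.
\item[(E2)] Any two distinct vertices have at most $\delta d$ common neighbors.
\item[(E3)] For all $S,T\subseteq V$, the number of edges from $S$ to $T$ is within $\delta d\sqrt{|S||T|}$ of $d|S||T|/n$.
\end{enumerate}
A set is \emph{$c$-scattered} if every vertex has at most $c\delta d$ neighbors in it, and \emph{scattered} if it is $1$-scattered.
\end{definition}

Condition (E3) holds if the adjacency matrix is within $\delta d$, in operator norm, of the matrix with all entries $d/n$. Thus bidirected non-bipartite Ramanujan graphs of large degree and girth at least five are $d$-expanders. Below, \emph{many} means at least $4\delta d$.

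\begin{lemma}\label{lem:mix}
Let $S,T$ be sets of vertices in a $d$-expander, with $S\neq\emptyset$.
\begin{enumerate}
\item If $|S|,|T|>\delta n$, then there is an edge from $S$ to $T$.
\item If $|T|\le|S|$ and every vertex of $S$ has many out-neighbors in $T$, then $|T|\ge3\delta n$. The same holds for in-neighbors.
\item Suppose every vertex of $S$ has many out-neighbors in $T$, and every vertex of $T$ has many in-neighbors in $S$. Then the edges from $S$ to $T$ form a connected bipartite graph on disjoint copies of $S$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow directly from (E3). In (3), apply (2) to the larger side of a component. Both sides then have at least $3\delta n$ vertices, so by (1) there is only one component.
\end{proof}

\begin{lemma}[Linking]\label{lem:link}
Let $D$ be a subgraph of a $d$-expander $G$, and let $S,T,Z\subseteq V(D)$ with $|S|\le|T|\le5d$. Assume the following.
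\begin{enumerate}
\item[(i)] In $D$, every vertex outside $T$ has many out-neighbors outside $S$.
\item[(ii)] In $D$, every vertex of $Z\cup T$ has many in-neighbors in $Z\setminus T$.
\item[(iii)] $D$ contains all edges of $G$ from $V(D)\setminus(S\cup T)$ to $Z$.
\end{enumerate}
Then $S$ is linked to $T$ in $D$. In particular, $G$ is strongly connected.
\end{lemma}

\begin{proof}
Otherwise, by Menger's theorem, some set $K$ with $|K|<|S|$ meets every path from $S$ to $T$. In $D-K$, let $S^*$ be the set of vertices reachable from $S$, and let $T^*$ be the set of vertices of $Z\cup T$ that can reach $T$. Both are nonempty, and $S^*\cap T=\emptyset$.

The out-neighbors of $S^*$ outside $S$ lie in $(S^*\cup K)\setminus S$. This set has $|S^*|+|K|-|S|<|S^*|$ elements, so $|S^*|\ge3\delta n$ by Lemma~\ref{lem:mix}(2). In the same way, (ii) gives $|T^*|\ge3\delta n$. As $5d\le\delta n$, there is an edge of $G$ from $S^*\setminus S$ to $T^*\setminus T$. By (iii) it lies in $D$, which gives a path from $S$ to $T$ avoiding $K$, a contradiction. For the last claim, take $D=G$, $Z=V$, and singletons $S,T$.
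\end{proof}

We use the Lov\'asz local lemma~\cite{AS} in the following form. Let the vertices make independent random choices. Suppose that each vertex has a bad event, of probability at most $d^{-3}$, that depends only on the choices of its neighbors. Then all bad events can be avoided, since each is independent of all but $9d^2$ others.

Together with Hoeffding's inequality, this lets us \emph{split} any set $S$ in given proportions $q_1,\dots,q_r$, where $r$ is bounded. By this we mean partitioning $S$ so that, for every vertex, the number of out-neighbors in part $i$ is within $d^{2/3}$ of $q_i$ times the number in $S$, and likewise for in-neighbors.

\section{Results on outputs alone}\label{sec:one}

The main result of this section says that slightly more than $d$ outputs give rigidity, with no help from the inputs. We need it for induced subgraphs and with some unconstrained rows. Case (b) is used only for global identifiability.

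\begin{theorem}[Outputs alone]\label{thm:one}
Fix $\varepsilon>0$, $0<\theta\le1$ and $c\ge1$, and let $d$ be sufficiently large. Let $G$ be a $d$-expander, and let $W\subseteq V$ be such that, for every vertex, the numbers of out-neighbors and of in-neighbors in $W$ are within $c\delta d$ of $\theta d$. Let $R,U\subseteq W$ be disjoint, with $R$ being $c$-scattered and
\[
(1+\varepsilon)(\theta d+|U|)\le|R|\le5d.
\]
Let $A\in\Theta_{G[W]}$ be generic, and let $X$ have zero diagonal and satisfy $[A,X]\in\Theta_{G[W]}^U$. Then $X=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $|U|=1$, and the rows $R$ of $X$ vanish.
\item[(b)] $W=V$ and $U=N^+(v_0)$ for some $v_0\notin R$, and row $v_0$ of $X$ vanishes. Moreover, there are a scattered set $Y$, disjoint from $R\cup N^+[v_0]$, and an at most $c$-to-one map $\iota:R\to Y$, such that $X_{rv}=0$ whenever $r\in R$ and $v\notin N^-[\iota(r)]$.
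\end{enumerate}
\end{theorem}

The idea of the proof is to distribute the outputs among several small \emph{cores} and to turn all other vertices into sources that feed the cores. Sources with equal diagonal entries then determine one another's incoming edges from the cores. A scaling leaves each source one core that its edges to other sources do not disturb, and the sources measure that core. Finally, the cores determine the edges that leave the sources.

\subsection{Partitioning the graph}

We treat both cases together. In case (a), put $Y=\emptyset$ and ignore all mention of $v_0$. Column $v$ of $[A,X]$ is supported on
\[
H_v=(N^+[v]\cap W)\cup U.
\]
Let $m=\lceil4/\varepsilon\rceil$, $J=2m+1$ and $\rho=(\log d)^{-3/2}$. Indices $i,j$ are taken modulo $J$. Every vertex other than $v_0$ has $O(\delta d)$ neighbors in $R\cup U\cup Y\cup\{v_0\}$; for $U$, this is (E2). Split the rest of $W$ into $J$ parts of proportion $\rho$ and $2J$ parts of proportion $(1-J\rho)/(2J)$.

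Divide $R$ as evenly as possible into sets $R_j$, and $U$ into sets $U_j$. Adding $R_j\cup U_j$ to the $j$th small part gives the \emph{core} $Z_j$. Call the large parts $M_{j,\kappa}$, where $\kappa\in\{1,2\}$, and add $Y\cup\{v_0\}$ to $M_{1,1}$. Put $M_j=M_{j,1}\cup M_{j,2}$, $M=\bigcup M_j$ and $Z=\bigcup Z_j$. Since $\delta=o(\rho)$, we have:
\begin{enumerate}
\item[(P1)] Every vertex other than $v_0$ has $(1+o(1))\rho\theta d$ out-neighbors in each $Z_j$ and $(1+o(1))\theta d/(2J)$ in each $M_{j,\kappa}$. The same holds for in-neighbors.
\end{enumerate}
Let $R_j(v)=R_j$ in case (a), and $R_j(v)=\{r\in R_j: v\notin N^-[\iota(r)]\}$ in case (b). Column $v$ of $X$ vanishes on $R_j(v)$, and $|R_j\setminus R_j(v)|=O(\delta d)$.

\begin{lemma}
Let $k=\lceil d/\log d\rceil$. For all $j$ and $\kappa$ the following hold.
\begin{enumerate}
\item[(P2)] Each $v\in M_{j,\kappa}\setminus\{v_0\}$ can be given a \emph{parent} $\pi(v)\in N^+(v)\cap Z_j$ so that, for every $z\in Z_j$ and every vertex $y\ne z$, some $v\in M_{j,\kappa}\setminus N^-[y]$ has parent $z$.
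\item[(P3)] $M_{j,\kappa}$ can be partitioned into \emph{clusters}, of sizes between $k$ and $2k$, so that every vertex has fewer than $k/2$ neighbors in its own cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose each $\pi(v)$ uniformly among its at most $2\rho d$ possible values. By (P1) and (E2), $z$ has at least $\theta d/(4J)$ in-neighbors in $M_{j,\kappa}\setminus(N^-[y]\cup\{v_0\})$. The probability that none of them chooses $z$ is at most $\exp(-\theta/(8J\rho))$, which is smaller than any fixed power of $1/d$. Only the $O(d^2)$ vertices $y$ within undirected distance two of $z$ need to be considered. So the local lemma gives (P2).

For (P3), take a partition with the stated sizes that minimizes the number of adjacent pairs inside clusters. Suppose $w$ has at least $k/2$ neighbors in its own cluster $Q$. Every vertex has at most $3d$ neighbors. So at most $24d$ vertices lie in clusters where $w$ has at least $k/4$ neighbors, and at most $24d$ vertices have at least $k/4$ neighbors in $Q$. By (P1) and (E1), $|M_{j,\kappa}|$ is at least a constant multiple of $n$, so it exceeds $48d$. Exchanging $w$ with a vertex of neither kind contradicts minimality.
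\end{proof}

\begin{lemma}
Each $G[Z_j]$ is strongly connected. Moreover, the following links exist, by paths that lie in $Z_j$ except possibly for their first vertex.
\begin{enumerate}
\item[(L1)] For $v,v'\in W\setminus Z_j$, the set $(H_v\cup H_{v'})\cap Z_j$ is linked to $R_j(v)\cap R_j(v')$.
\item[(L2)] For $z\in Z_j$, the set $(H_z\cap Z_j)\setminus\{z\}$ is linked to $R_j(z)\setminus\{z\}$.
\item[(L3)] For $v\in M$ and $S'\subseteq M\setminus\{v,v_0\}$ with $|S'|\le(1+\varepsilon/2)\theta d/J$, the set $S'\cup(H_v\cap Z_j)$ is linked to $R_j(v)$.
\item[(L4)] For $w\in M\setminus\{v_0\}$ and $T\subseteq M\setminus\{v_0\}$ with $2\rho d\le|T|\le d$, the set $N^-(w)\cap Z_j$ is linked from $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:link}, taking its set $Z$ to be $Z_j$ and $D$ to be $G[Z_j]$, with these changes. In (L2), delete $z$. In (L3), add $S'$ and its edges into $Z_j$. In (L4), add $T$ and its edges into $Z_j$, and reverse all edges.

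The sizes are correct because $|H_v\cap Z_j|\le|U|/J+o(d)$, whereas $|R_j|\ge(1+\varepsilon)(\theta d+|U|)/J-1$. By (E2) and scatteredness, each vertex of $D$ has only $O(\delta d)$ neighbors among the sources and targets that lie in $Z_j$. The only possible exceptions are vertices of $T$ in (L4), for which (i) is not required. So (P1) gives (i) and (ii), and (iii) is clear.
\end{proof}

\subsection{Determining a core}

For $A_j\in\Theta_{G[Z_j]}$, put $F_j(s)=C_j(s-A_j)^{-1}$, where $C_j$ selects the rows $R_j$. The next lemma says that measurements at two values of $s$ determine a core.

\begin{lemma}\label{lem:core}
Let $A_j,s_1,s_2$ be generic. Let $X$ be a $Z_j\times Z_j$ matrix such that
\begin{equation}\label{eq:core}
X\text{ has zero diagonal},\qquad [A_j,X]\in\Theta_{G[Z_j]}^{U_j},\qquad X_{rz}=0\text{ for }r\in R_j(z).
\end{equation}
If $F_j(s_\kappa)Xe_z\in F_j(s_\kappa)\,\CC^{\{z\}\cup U_j}$ for all $z\in Z_j$ and $\kappa=1,2$, then $X=0$.
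\end{lemma}

\begin{proof}
We drop the subscript $j$ from $A_j,F_j,C_j$, and put $E=[A,X]$. By hypothesis, $F(s_\kappa)X=F(s_\kappa)(D_\kappa+N_\kappa)$, with $D_\kappa$ diagonal and $N_\kappa$ supported on the rows $U_j$. Since $E=X(s-A)-(s-A)X$, we have $F(s)X(s-A)-F(s)E=CX$. Therefore
\[
F(s_\kappa)K_\kappa=CX,\qquad\text{where}\quad K_\kappa=(D_\kappa+N_\kappa)(s_\kappa-A)-E.
\]
Column $z$ of $K_\kappa$ is supported on $H_z$. Subtract from it the multiple of $(s_\kappa-A)e_z$ that clears entry $z$. The resulting vector is supported on $H_z\setminus\{z\}$, and its image under $F(s_\kappa)$ vanishes on $R_j(z)\setminus\{z\}$. By (L2) and Lemma~\ref{lem:rank}, it is zero. Thus $K_\kappa=(s_\kappa-A)D'_\kappa$ with $D'_\kappa$ diagonal, and $CX=CD_\kappa'$.

On the rows outside $U_j$, we now have $E=D_\kappa(s_\kappa-A)-(s_\kappa-A)D'_\kappa$. For an edge $z\to y$ with $y\notin U_j$, this says that
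\[
E_{yz}=A_{yz}\bigl(D'_\kappa(z)-D_\kappa(y)\bigr),\qquad E_{yy}=(s_\kappa-A_{yy})\bigl(D_\kappa(y)-D'_\kappa(y)\bigr).
\]
The first equation gives $(D_1'-D_2')(z)=(D_1-D_2)(y)$. By Lemma~\ref{lem:mix}(3), applied to $Z_j$ and $Z_j\setminus U_j$, all these numbers are equal. So $D_\kappa(y)-D'_\kappa(y)$ does not depend on $\kappa$. As $s_1\ne s_2$, the second equation shows that it is zero. Hence $E=[A,D_1']$ on the rows outside $U_j$.

Put $\tilde X=X-D_1'$. Then $C\tilde X=0$, and $[A,\tilde X]$ is supported on the rows $U_j$. If $Ap=\mu p$, then $\tilde Xp$ vanishes on $R_j$ and $(\mu-A)\tilde Xp\in\CC^{U_j}$. By (L1) and Lemma~\ref{lem:zeros}, $\tilde Xp=0$. A generic $A$ is diagonalizable, so $\tilde X=0$. Thus $X$ is diagonal, and so it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

By the specialization principle, it suffices to treat matrices of the following form with respect to $W=Z\cup M$:
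\[
A=\begin{pmatrix}A_Z&P\\0&\Lambda\end{pmatrix},\qquad A_Z=\bigoplus_jA_j,\qquad\Lambda=\diag(\lambda_v).
\]
We require $\lambda_v$ to be constant on each cluster, and otherwise take all parameters generic. Let $P_v$ be column $v$ of $P$, and let $P_v^j$ be its part in $Z_j$. The blocks of $E=[A,X]$ are
\begin{align*}
E_{ZZ}&=[A_Z,X_{ZZ}]+PX_{MZ},& E_{ZM}&=A_ZX_{ZM}-X_{ZM}\Lambda+PX_{MM}-X_{ZZ}P,\\
E_{MZ}&=\Lambda X_{MZ}-X_{MZ}A_Z,& E_{MM}&=[\Lambda,X_{MM}]-X_{MZ}P.
\end{align*}

\smallskip\noindent\textbf{Step 1: $X_{MZ}=0$.}
Let $w\in M\setminus\{v_0\}$. Row $w$ of $X_{MZ}$ is $\eta(\lambda_w-A_Z)^{-1}$, where $\eta$ is row $w$ of $E_{MZ}$ and is supported on $N^-(w)\cap Z$. By (P3), at least $k/2-2$ vertices $v\ne w,v_0$ in the cluster of $w$ are not adjacent to $w$. For these, $E_{wv}=0$ and $\lambda_v=\lambda_w$, so
\[
\eta(\lambda_w-A_Z)^{-1}P_v=0.
\]
Divide these vertices evenly into $J$ sets $T_j$. Each has more than $2\rho d$ elements. If we set $P_v^j=0$ unless $v\in T_j$, then (L4) and Lemma~\ref{lem:rank} give $\eta=0$. Hence $\eta=0$ for generic parameters too.

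It follows that $E_{MM}=[\Lambda,X_{MM}]$. So column $v$ of $X_{MM}$ is supported on the set $S_v$ of those $w\in M\setminus\{v,v_0\}$ that are out-neighbors of $v$ or lie in its cluster.

\smallskip\noindent\textbf{Step 2: the blocks between different cores vanish.}
Let $X_{ij}$ be the block with rows $Z_i$ and columns $Z_j$, where $i\ne j$. Column $z$ of $A_iX_{ij}-X_{ij}A_j$ is supported on $H_z\cap Z_i$, and column $z$ of $X_{ij}$ vanishes on $R_i(z)$. In this linear system, specialize $A_j$ to a scalar matrix. The columns then separate, and each vanishes by (L1). So $X_{ij}=0$ for generic parameters.

\smallskip\noindent\textbf{Step 3: a limit of the remaining system.}
Each $X_{jj}$ satisfies \eqref{eq:core}. Let $\xi_v^i\in\CC^{H_v\cap Z_i}$ be the part in $Z_i$ of column $v$ of $E_{ZM}$. Solving for column $v$ of $X_{ZM}$ shows that, for all $i$ and all $v\in M$,
\begin{equation}\label{eq:rest}
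F_i(\lambda_v)\Bigl(X_{ii}P_v^i+\xi_v^i-\sum_{w\in S_v}X_{wv}P_w^i\Bigr)\ \text{ vanishes on }R_i(v).
\end{equation}
It suffices to prove that \eqref{eq:core} and \eqref{eq:rest} force all $X_{ii}$, $\xi_v^i$ and $X_{wv}$ to vanish, since then $X_{ZM}=0$ as well.

Number the vertices of $M$ by distinct integers $x_v\in[1,n]$. For $v\in M_j$, define
\[
\varphi_j(v)=4n,\qquad\varphi_{j+h}(v)=x_v,\qquad\varphi_{j-h}(v)=-x_v\qquad(1\le h\le m).
\]
Replace $P_v^i$ by $t^{\varphi_i(v)}P_v^i$, and divide \eqref{eq:rest} by $t^{\varphi_i(v)}$. The term $X_{wv}P_w^i$ acquires the factor $t^{\varphi_i(w)-\varphi_i(v)}$. Rescale the unknowns $\xi_v^i$ and $X_{wv}$, and let $t\to\infty$. The limiting system has the same form, except that $X_{wv}$ occurs only for the indices $i$ that maximize $\varphi_i(w)-\varphi_i(v)$.

For $v\in M_j$, these indices are as follows. If $w\in M_i$ with $i\ne j$, the only one is $i$. If $w\in M_j$, they are $j+1,\dots,j+m$ when $x_w>x_v$, and $j-1,\dots,j-m$ when $x_w<x_v$. In particular, $j$ is never among them.

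\smallskip\noindent\textbf{Step 4: in the limiting system, $X_{jj}=0$.}
By Step 3, for every $v\in M_j$,
\begin{equation}\label{eq:probe}
F_j(\lambda_v)(X_{jj}P_v^j+\xi_v^j)\ \text{ vanishes on }R_j(v).
\end{equation}
In the subsystem formed by \eqref{eq:core} and \eqref{eq:probe}, specialize $\lambda_v=s_\kappa$ for $v\in M_{j,\kappa}$. Also specialize $P_v^j=e_{\pi(v)}$ and $P_{v_0}^j=0$.

Fix $z\in Z_j$ and $\kappa$. If $v,v'\in M_{j,\kappa}$ both have parent $z$, then $F_j(s_\kappa)(\xi_v^j-\xi_{v'}^j)$ vanishes on $R_j(v)\cap R_j(v')$. By (L1), $\xi_v^j=\xi_{v'}^j$. Call this common vector $\xi$. By (P2), it is supported on $\{z\}\cup U_j$. Also, each $r\in R_j$ lies in $R_j(v)$ for one of these $v$; in case (b), use (P2) with $y=\iota(r)\notin Z$. Hence $F_j(s_\kappa)(X_{jj}e_z+\xi)=0$.

Lemma~\ref{lem:core} gives $X_{jj}=0$, and then (L1) gives $\xi_v^j=0$. So the subsystem has only the zero solution for generic parameters too.

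\smallskip\noindent\textbf{Step 5: the other unknowns vanish.}
The limiting system now separates into one system for each $v\in M$. Assign every $w\in S_v$ to one of its maximizing indices, spreading the vertices evenly where there are $m$ choices. By (P1) and (P3), each index receives at most
\[
(1+1/m+o(1))\,\theta d/J\le(1+\varepsilon/2)\,\theta d/J
\]
vertices. In the system for $v$, set $P_w^i=0$ unless $w$ is assigned to $i$. By (L3) and Lemma~\ref{lem:rank}, all $\xi_v^i$ and $X_{wv}$ vanish. This completes the proof. \qed

\section{Results on combining inputs and outputs}\label{sec:two}

In this section we show that the numbers of inputs and outputs add, and then pass from local to global uniqueness. Fix $0<\varepsilon<1/2$, and let $d$ be sufficiently large.

\begin{theorem}[Inputs and outputs add]\label{thm:two}
Let $G$ be a $d$-expander in which $In\cup Out$ is scattered, and let $a+b\ge(1+\varepsilon)d$. Then $(G,In,Out)$ is rigid. If $a,b\ge\varepsilon d/2$, then it is $\{u\}$-rigid for every vertex $u$.
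\end{theorem}

A \emph{monomial matrix} is a permutation matrix times an invertible diagonal matrix.

\begin{theorem}[Global uniqueness]\label{thm:global}
Let $G$ and $G'$ be $d$-expanders on $V$, with $|E_{G'}|\le|E_G|$ and with $In\cup Out$ scattered in both. Let $a+b\ge(1+\varepsilon)d$ and $a,b\ge\varepsilon d$. For generic $A\in\Theta_G$, every $g\in\cg$ with $g^{-1}Ag\in\Theta_{G'}$ is monomial, and its permutation is an isomorphism $G'\to G$ that fixes every port.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:two}}

By discarding ports, we may assume $a,b\le2d$. If $a<\varepsilon d/2$, then $b\ge(1+\varepsilon/2)d$, and rigidity follows from Theorem~\ref{thm:one}(a) with $W=V$ and $R=Out$. The case $b<\varepsilon d/2$ is the transpose. So let $a,b\ge\varepsilon d/2$, and fix $u$.

We will determine some edges from the outputs and the rest from the inputs. Put $K=\lceil4/\varepsilon\rceil$ and $\theta=\varepsilon/10$. The numbers $\beta\in[0,1]$ with
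\begin{equation}\label{eq:beta}
\beta d\le b-\varepsilon d/4,\qquad(1-\beta)d\le a-\varepsilon d/4
\end{equation}
form an interval of length at least $\varepsilon/4$. Choose one for which $\beta K$ is an integer.

Split $V\setminus(In\cup Out\cup\{u\})$ into parts $Z,\Gamma_1,\dots,\Gamma_K$ of proportion $\theta/(K+1)$ and parts $M_1,\dots,M_K$ of proportion $(1-\theta)/K$. Add the ports and $u$ to $Z$. Put $\Gamma=\bigcup\Gamma_k$, $W=Z\cup\Gamma$ and $M=\bigcup M_k$. By Theorem~\ref{thm:one}(a) with $R=Out\setminus\{u\}$, the triple $(G[W],In,Out)$ is $\{u\}$-rigid.

Let $X\in\mathfrak g$ have zero diagonal and satisfy $[A,X]\in\Theta_G^{\{u\}}$.

\smallskip\noindent\textbf{Step 1: couple $M$ weakly to $W$.}
With respect to $V=W\cup M$, take
\[
A=\begin{pmatrix}A_W&P\\tQ&\Lambda\end{pmatrix},\qquad\Lambda=\diag(\lambda_v),
\]
with generic parameters. Write $X_{MW}=tX'$, divide the $MW$ block of $[A,X]$ by $t$, and let $t\to0$. The four blocks become
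\[
\begin{pmatrix}[A_W,X_{WW}]&A_WX_{WM}-X_{WM}\Lambda+PX_{MM}-X_{WW}P\\ \Lambda X'-X'A_W+QX_{WW}-X_{MM}Q&[\Lambda,X_{MM}]\end{pmatrix}.
\]
In this limit $X_{WW}=0$, and $X_{MM}$ is supported on the edges of $G[M]$.

Put $F(s)=C(s-A_W)^{-1}$ and $\bar F(s)=(s-A_W)^{-1}B$. Let $P_w$ be column $w$ of $P$, and let $Q_w$ be row $w$ of $Q$. Solve for the columns of $X_{WM}$ and the rows of $X'$, and use $CX_{WM}=0$ and $X'B=0$. For each $v\in M$ we obtain
\begin{equation}\label{eq:pair}
F(\lambda_v)\Bigl(\xi_v+\sum_{w\in N^+(v)\cap M}X_{wv}P_w\Bigr)=0,\qquad
\Bigl(\eta_v+\sum_{w\in N^-(v)\cap M}X_{vw}Q_w\Bigr)\bar F(\lambda_v)=0.
\end{equation}
Here $\xi_v$ is supported on $(N^+(v)\cap W)\cup\{u\}$, and the row vector $\eta_v$ is supported on $N^-(v)\cap W$. It suffices to show that \eqref{eq:pair}, as a system in $\xi,\eta,X_{MM}$, generically has only the zero solution.

\smallskip\noindent\textbf{Step 2: make $\Gamma_k$ resonate with $M_k$.}
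Call $(k,l)$ an \emph{output pair} if $k-l$ is congruent modulo $K$ to one of $1,\dots,\beta K$. In \eqref{eq:pair}, specialize as follows, keeping all other parameters generic. For $w\in M_l$, let $P_w$ be supported on those $\Gamma_k$ for which $(k,l)$ is an output pair. Let every $Q_w$ be supported on $Z$. With respect to $W=Z\cup\Gamma$, take
\[
A_W=\begin{pmatrix}A_Z&P'\\\tau Q'&\Lambda'\end{pmatrix},
\]
where $\Lambda'$ is diagonal with the value $\gamma_k$ on $\Gamma_k$. Finally, put $\lambda_v=\gamma_k+\sigma$ for $v\in M_k$.

Let $F_Z(s)=C(s-A_Z)^{-1}$ and $\bar F_Z(s)=(s-A_Z)^{-1}B$. As $\tau\to0$, the parts of $F$ and $\bar F$ indexed by $Z$ tend to $F_Z$ and $\bar F_Z$. For $z\in\Gamma_k$,
\[
F(s)e_z\to\frac{F_Z(s)P'_z}{s-\gamma_k},\qquad\tau^{-1}e_z^T\bar F(s)\to\frac{Q'_z\bar F_Z(s)}{s-\gamma_k},
\]
where $P'_z$ is a column of $P'$ and $Q'_z$ is a row of $Q'$. For $z\in Z$, define $P'_z=e_z$ and $Q'_z=e_z^T$.

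Multiply the first equation in \eqref{eq:pair} by $\sigma$. Let $\tau\to0$ and then $\sigma\to0$, rescaling the entries of $\xi_v$ and $\eta_v$ individually. For $v\in M_k$, the limiting equations are
\begin{align}
F_Z(\gamma_k)\Bigl(\sum_z\xi_v(z)P'_z+\sum_{w\in N^+(v)\cap M}X_{wv}\sum_{z\in\Gamma_k}P_{zw}P'_z\Bigr)&=0,\label{eq:out}\\
\Bigl(\sum_z\eta_v(z)Q'_z+\sum_{w\in N^-(v)\cap M}X_{vw}Q_w\Bigr)\bar F_Z(\gamma_k)&=0.\label{eq:in}
\end{align}
For $w\in M_l$, the unknown $X_{wv}$ occurs in \eqref{eq:out} only if $(k,l)$ is an output pair.

\smallskip\noindent\textbf{Step 3: use the outputs, and then the inputs.}
The unknowns that occur in \eqref{eq:out} are indexed by a set $S\subseteq N^+(v)\cup\{u\}$. By \eqref{eq:beta}, $|S|\le(\beta+\theta+o(1))d\le b$. Let $D$ be the graph on $W\cup S$ consisting of the edges of $G$ from $S\cap M$ to $\Gamma_k$ and from $W$ to $Z$.

Every vertex has at least a constant multiple of $d$ out-neighbors and in-neighbors in each of $Z$ and $\Gamma_k$. As $v\notin V(D)$, each vertex of $D$ has only $O(\delta d)$ neighbors in $S\cup Out$. By Lemma~\ref{lem:link}, $S$ is linked to $Out$ in $D$. Up to nonzero factors, the coefficient vectors in \eqref{eq:out} are the columns $S$ of a generic resolvent on $D$, restricted to the rows $Out$. By Lemma~\ref{lem:rank}, all unknowns in \eqref{eq:out} vanish.

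For fixed $l$, exactly $(1-\beta)K$ values of $k$ do not give an output pair. So the unknowns that remain in \eqref{eq:in} are indexed by a set $S\subseteq N^-(v)$ with $|S|\le(1-\beta+\theta+o(1))d\le a$. Apply the transpose of Lemma~\ref{lem:link} to the edges from $Z$ to $Z\cup S$. It shows that $S$ is linked from $In$, so these unknowns vanish too. \qed

\subsection{Proof of Theorem~\ref{thm:global}}

Consider the variety of pairs $(A,g)\in\Theta_G\times\cg$ such that $A'=g^{-1}Ag$ lies in $\Theta_{G'}$. Let $\mathcal V$ be an irreducible component that dominates $\Theta_G$; the other components miss a generic $A$. Differentiating $Ag=gA'$ shows that every tangent vector to $\mathcal V$ satisfies
\begin{equation}\label{eq:tangent}
\dot A+[A,X]=g\dot A'g^{-1},\qquad\text{where }X=\dot gg^{-1}\in\mathfrak g.
\end{equation}

\smallskip\noindent\textbf{Step 1: $A'$ is also generic.}
Right multiplication of $g$ by diagonal matrices preserves $\mathcal V$, so $\dim\mathcal V\ge\dim\Theta_G+n$. If $\dot A'=0$ at a general point, then $X$ is diagonal by \eqref{eq:tangent} and Theorem~\ref{thm:two}. So the general fiber of $(A,g)\mapsto A'$ has dimension at most $n$. Since $\dim\Theta_{G'}\le\dim\Theta_G$, this map is dominant. The situation is therefore symmetric under exchanging $(G,A,g)$ with $(G',A',g^{-1})$.

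Fix a general point of $\mathcal V$. By generic smoothness, each $\Delta\in\Theta_{G'}$ equals $\dot A'$ for some tangent vector. Write $X_\Delta$ for the resulting matrix $X$. Then
\begin{equation}\label{eq:Delta}
[A,X_\Delta]-g\Delta g^{-1}\in\Theta_G.
\end{equation}
In particular, if $X_\Delta$ is diagonal, then $g\Delta g^{-1}\in\Theta_G$. There are finitely many coordinate subspaces, so a relation $g\CC^{S'}=\CC^S$ that holds at our general point holds on all of $\mathcal V$. Differentiating it gives
\begin{equation}\label{eq:inv}
g\CC^{S'}=\CC^S\quad\Longrightarrow\quad X_\Delta\CC^S\subseteq\CC^S.
\end{equation}

\smallskip\noindent\textbf{Step 2: in-neighbors of inputs behave almost like outputs.}
Let $i\in In$, and take $\Delta=e_iy^T$ with $y$ supported on $N_{G'}^-[i]$. Then $g\Delta g^{-1}$ is supported on row $i$. By \eqref{eq:Delta} and $\{i\}$-rigidity, $X_\Delta$ is diagonal. Hence $y^Tg^{-1}$ is supported on $N_G^-[i]$.

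By symmetry, right multiplication by $g^{-1}$ maps the row vectors supported on $N_{G'}^-[i]$ \emph{onto} those supported on $N_G^-[i]$. Equivalently, $g$ maps $\CC^{V\setminus N_{G'}^-[i]}$ onto $\CC^{V\setminus N_G^-[i]}$. By \eqref{eq:inv}, for every $\Delta\in\Theta_{G'}$,
\begin{equation}\label{eq:virtual}
(X_\Delta)_{rv}=0\qquad\text{whenever }i\in In,\ r\in N_G^-[i],\ v\notin N_G^-[i].
\end{equation}

\smallskip\noindent\textbf{Step 3: choosing these vertices.}
We claim that for every vertex $v_0$ of $G$ there are $R$, $Y\subseteq In$ and $\iota$ as in Theorem~\ref{thm:one}(b), with $3d\le|R|\le5d$ and $r\in N^-(\iota(r))$ for all $r\in R$.

Since $In$ is scattered, we can choose $Y\subseteq In\setminus N^+[v_0]$ of size $\lceil\varepsilon d/2\rceil$. For each $i\in Y$, make $\lceil8/\varepsilon\rceil$ independent uniform draws from $N^-(i)\setminus(N^+[v_0]\cup Y)$, a set with at least $d/2$ elements. There are between $4d$ and $5d$ draws. By (E2), the expected number of pairs of equal draws is $O(\delta d)$. So with probability $1-o(1)$ the set $R$ of drawn vertices has size at least $3d$.

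Again by (E2), the expected number of draws adjacent to a given vertex is at most $10\delta d+O(1)$, and it is zero for all but $O(d^3)$ vertices. By Chernoff's bound, $R$ is $30$-scattered with probability $1-o(1)$. Letting $\iota(r)$ be an input that drew $r$ proves the claim.

\smallskip\noindent\textbf{Step 4: propagation.}
Call a row or column of $g$ \emph{simple} if it has exactly one nonzero entry. We claim that if row $v_0$ is simple, with its nonzero entry in column $v'$, then $g$ maps the coordinate lines indexed by $N_{G'}^+(v')$ onto those indexed by $N_G^+(v_0)$.

Since $e_{v'}^Tg^{-1}\in\CC e_{v_0}^T$, the transpose of the argument in Step 2 applies to $\Delta=ze_{v'}^T$. It gives $g\CC^{N_{G'}^+[v']}=\CC^{N_G^+[v_0]}$. Let $w'\in N_{G'}^+(v')$ and $x=ge_{w'}$. As $x_{v_0}=0$, the vector $x$ is supported on $U=N_G^+(v_0)$.

Now take $\Delta=e_{w'}y^T$ with $y$ supported on $N_{G'}^-[w']$. Then $g\Delta g^{-1}=x(y^Tg^{-1})$ is supported on the rows $U$, so $[A,X_\Delta]\in\Theta_G^U$. By \eqref{eq:inv}, row $v_0$ of $X_\Delta$ vanishes off the diagonal. By \eqref{eq:virtual} and Step 3, Theorem~\ref{thm:one}(b), with $\theta=1$ and with $1/3$ in place of $\varepsilon$, applies to the off-diagonal part of $X_\Delta$. So $X_\Delta$ is diagonal, and $x(y^Tg^{-1})\in\Theta_G$.

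Suppose $x$ had nonzero entries at $w_1\ne w_2$. Then every $y^Tg^{-1}$ would be supported on $N_G^-[w_1]\cap N_G^-[w_2]$, which has at most $\delta d+2$ elements. But $y$ ranges over a space of dimension greater than $(1-\delta)d$. So column $w'$ is simple, and the claim follows.

Let $S$ index the simple rows of $g$, and let $T$ be the set of $w$ such that some column of $g$ is a multiple of $e_w$. The claim and its transpose show that all out-neighbors of $S$ in $G$ lie in $T$, and all in-neighbors of $T$ lie in $S$. Also $Out\subseteq S$. By Lemma~\ref{lem:mix}(3), applied to $V$ and $V$, we get $S=T=V$.

So $g$ is monomial at a general point of $\mathcal V$. It is then monomial, with the same permutation, on all of $\mathcal V$. Since $A$ and $A'$ are generic, this permutation is an isomorphism $G'\to G$. It fixes the ports because $g\in\cg$. \qed

\section{Expander models}\label{sec:main}

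We now state the main theorem and apply it to random graphs and to the choice of ports.

\begin{theorem}[Identifiability of expander models]\label{thm:main}
For every $0<\varepsilon<1/2$ there is $d_0$ with the following property. Let $\cm=(G,In,Out,Leak)$, where $G$ is a $d$-expander with $d\ge d_0$ and $In\cup Out$ is scattered.
\begin{enumerate}
\item If $|In|+|Out|\le(1-\varepsilon)d$, then $\cm$ is unidentifiable.
\item If $|In|+|Out|\ge(1+\varepsilon)d$, then $\cm$ is generically locally identifiable if and only if there are $|Leak|$ vertex-disjoint paths from $In\cup Out$ to $Leak$.
\item In (2), suppose that these paths exist, that $|In|,|Out|\ge\varepsilon d$, and that no nontrivial automorphism of $G$ fixes every port. Then $\cm$ is generically globally identifiable.
\end{enumerate}
\end{theorem}

\begin{corollary}[Random graphs]\label{cor:random}
Fix $0<\varepsilon<1/2$, and let $G$ be one of the following:
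\begin{itemize}
\item a uniformly random $d$-regular graph with all edges bidirected, where $d\ge d_0(\varepsilon)$ is fixed;
\item a binomial random graph, directed or bidirected, with edge probability $d/n$, where $\log^2n\le d\le n/\log^3n$.
\end{itemize}
Choose $In,Out,Leak$ before $G$ is drawn, with $1\le a,b\le2d$. Then the following hold with probability tending to $1$ as $n\to\infty$. If $a+b\le(1-\varepsilon)d$, the model is unidentifiable. If $a+b\ge(1+\varepsilon)d$, it is generically locally identifiable if and only if $|Leak|\le|In\cup Out|$. In that case it is generically globally identifiable provided that $a,b\ge\varepsilon d$.
\end{corollary}

\begin{corollary}[Fewest ports]\label{cor:min}
Among the generically locally identifiable models without leaks on a given $d$-expander, the least value of $|In|+|Out|$ is $(1+o(1))d$, and the least value of $|In\cup Out|$ is $(\frac12+o(1))d$. If the graph has no nontrivial automorphism, the same holds for generic global identifiability.
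\end{corollary}

\begin{corollary}[The data determine the graph]\label{cor:graph}
Consider two models on $d$-expanders, with $d\ge d_0$, that have the same compartments, inputs and outputs. Suppose that the ports are scattered in both graphs, $a+b\ge(1+\varepsilon)d$, and $a,b\ge\varepsilon d$. If the images of the two coefficient maps have the same Zariski closure, then the graphs are isomorphic by a map that fixes every port.
\end{corollary}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph is strongly connected by Lemma~\ref{lem:link}, and $|E_G|/n\ge(1-\delta)d$. So (1) follows from Proposition~\ref{prop:reduce}(1), whether or not the ports are scattered. Part (2) follows from Proposition~\ref{prop:reduce}(1--2) and Theorem~\ref{thm:two}. Part (3) follows from Proposition~\ref{prop:reduce}(3) and Theorem~\ref{thm:global} with $G'=G$.
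\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
All claims below hold with probability tending to $1$. In the regular case, the nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}+1$~\cite{Friedman}, which gives (E3). First-moment bounds show that no two vertices have three common neighbors, and that the vertices of a fixed bounded set have pairwise no common neighbor. The graph has no nontrivial automorphism~\cite{MW}.

In the binomial case, $\delta^2d/\log n\to\infty$ and $d/n=o(\delta)$. So Chernoff's bound gives (E1) and (E2), and shows that a fixed set of at most $4d$ vertices is scattered. By the matrix Bernstein inequality~\cite{Tropp}, the adjacency matrix is within $O(\sqrt{d\log n})=o(\delta d)$ of its expectation, which gives (E3). The underlying undirected graph has no nontrivial automorphism~\cite{Wright}.

It remains to check the condition on leaks. It fails if $|Leak|>|In\cup Out|$. Otherwise both sets are scattered, and Lemma~\ref{lem:link}, with $D=G$ and $Z=V$, links any $|Leak|$ ports to $Leak$.
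\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
The lower bounds follow from Proposition~\ref{prop:reduce}(1). A random set of $\lfloor2d\rfloor$ vertices fails to be scattered with probability at most $n\,(17d/(\delta n))^{\delta d}$, which is less than $1$ by (E1). So we can take $In=Out$ to be a scattered set of size $\lceil(1+\varepsilon)d/2\rceil$ and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let the graphs be $G$ and $G'$, with $|E_{G'}|\le|E_G|$. A generic $A\in\Theta_{G,Leak}$ has the same data as some $A'\in\Theta_{G'}$, so $A'=g^{-1}Ag$ for some $g\in\cg$. The conclusion of Theorem~\ref{thm:global} holds for this $A$, by the first paragraph of the proof of Proposition~\ref{prop:reduce}.
\end{proof}

\subsection{Beyond expanders}

The following examples show why conditions like (E2) and (E3) are needed.

\begin{example}[Common neighbors]
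In a bidirected expander, replace one vertex by two adjacent copies $v,v'$ with the same other neighbors. Degrees and expansion barely change. Every $g$ that has column sums $1$ and agrees with $I$ outside the block $\{v,v'\}\times\{v,v'\}$ preserves $\Theta_{G,\emptyset}$ under conjugation. So the model without leaks is unidentifiable, even if every other compartment is both an input and an output.
\end{example}

\begin{example}[A bottleneck]
Join two bidirected $d$-regular expanders, each on $n/2$ vertices, by one bidirected edge, and put all ports in the first. The second has $dn/2$ parameters. It affects the data only through a scalar rational function of degree $n/2$, so the model is unidentifiable.
\end{example}

\section{Discussion}\label{sec:disc}

For trees with one input and one output, identifiability depends on the distance between the two~\cite{BGMSS}. For typical graphs of large degree, we have shown that it is decided, outside a narrow window, by counting. The number of inputs and outputs is compared with the degree, and the number of leaks is compared with the number of ports. When inputs and outputs are both plentiful, global identifiability has the same threshold.

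Our results have three limitations. First, the constant $d_0$ given by the proof is very large, and we do not treat the window $a+b=(1+o(1))d$. It is natural to ask whether $d+1$ inputs and outputs suffice on a random $d$-regular graph for every $d\ge3$. By Proposition~\ref{prop:reduce}(1), this would be optimal.

Second, with fewer than $\varepsilon d$ inputs or outputs we prove only local identifiability. In particular, global identifiability from a single input remains open.

Third, the proofs give no efficient way to compute the parameters and say nothing about noise. It would be useful to know how many ports are needed for reconstruction in polynomial time, and how many for stable reconstruction.

\end{document}
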